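# Selection of the signal momentum in the polariton OPO regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-mode description of the polariton optical parametric oscillator (OPO) leaves the signal momentum free. The existing estimate, the most unstable mode of the pump-only state, rests on simulations and is reliable only near the two thresholds. We derive the signal from the stochastic multimode equation at every pump strength. The result holds in the limit of a narrow linewidth and a pump close to the inflection point, for a large system with weak noise and a slowly varied drive. We prove that the scattered polaritons occupy explicit rings, which contract as the pump increases and then collapse onto the one signal-idler pair with equal group velocities. The populations are found in closed form, and there is no hysteresis. In this limit the linear estimate is exact over a finite range below the upper threshold, and we give its exact correction elsewhere.

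## I. Introduction

A microcavity pumped near the inflection point of the lower polariton branch oscillates parametrically, converting pairs of pump polaritons into a signal and an idler [1,2]. Theories that retain only these three modes have solutions for a continuum of signal momenta [3,4]. Deciding which one appears is known as the selection problem [5].

Whittaker argued that the pair with the lowest threshold wins, as in a laser, in a model that neglects the blue shifts [2]. Wouters and Carusotto analysed the thresholds with these shifts included, but set selection aside [4]. Multimode dynamics has also been studied in the bistable regime [6]. The closest work is that of Dunnett *et al.* [7], who proposed the most unstable mode of the pump-only state as an estimate of the signal in the optical limiter regime. Their simulations support it near the upper threshold, and for the size of the rings seen near the lower threshold, but less well in between. They left an analytical determination open, and we know of no later one.

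Here we solve the problem across the whole OPO window in a controlled limit. Near the inflection point, third-order dispersion cancels from the phase mismatch of a signal-idler pair but detunes the other scattering channels. We use this to reduce the stochastic equation to closed equations for the pair correlations. We then show that these have exactly one steady state at each pump strength, that it is stable, and that a slow ramp reaches it.

The closed equations have the Hartree-Fock-Bogoliubov form of the S-theory of Zakharov, L'vov and Starobinets [8,9], where they serve as a mean field approximation for spin waves. Concentration on a renormalised resonance surface, the square-root saturation law and the test of stability against empty pairs all come from that theory, which also treats feedback on the pump. Our reduction uses resonant averaging [10], the cubic resonance identity familiar from KdV-type equations [11], and a standard mean field coupling argument [12]. What we add is the proof that the closure becomes exact for the polariton OPO, the resulting selection law, and uniqueness and stability at all pump strengths, including the thresholds and the collapse of the rings.

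## II. Lower polariton model near the inflection point

### A. Scaled equation

We use the truncated Wigner equation [7,13] in a periodic box of area $\mathcal A$:

$$
i\,d\psi_{\mathbf k}=\Big\{[\omega(k)-i\kappa]\psi_{\mathbf k}+g_X\!\!\sum_{\mathbf k_1-\mathbf k_2+\mathbf k_3=\mathbf k}\!\!X_kX_{k_1}X_{k_2}X_{k_3}\,\psi_{\mathbf k_1}\psi^*_{\mathbf k_2}\psi_{\mathbf k_3}+F_pe^{-i\omega_pt}\delta_{\mathbf k,\mathbf k_p}\Big\}dt+\sqrt{\kappa/\mathcal A}\,dW_{\mathbf k}. \tag{1}
$$

The $W_{\mathbf k}$ are independent complex Wiener processes with $\langle|dW_{\mathbf k}|^2\rangle=dt$, and $\mathbf k_p=(k_p,0)$. The Hopfield coefficients $X_k$ may be kept or set to one. In the units of Ref. [7], $\omega(k)=\tfrac12(k^2-\sqrt{k^4+4})$.

With $\gamma=k^2/\sqrt{k^4+4}$, the derivatives are

$$
\omega'=k(1-\gamma),\qquad \omega''=(1-\gamma)(1-2\gamma-2\gamma^2),
$$
$$
k\omega'''=-6\gamma(1-\gamma^2)(1-2\gamma^2),\qquad k^2\omega''''=6\gamma(1-\gamma^2)(16\gamma^2-20\gamma^4-1).
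$$

The inflection point $k_0\approx0.887$ has $\gamma=(\sqrt3-1)/2$. There $\omega'>0$, $\omega'''<0$ and $\omega_4\equiv\omega''''(k_0)>0$.

For $k_p$ just above $k_0$, define $\epsilon$, $D$ and the scaled momentum $q=(x,y)$ by

$$
\omega''(k_p)=-\frac{\omega_4\epsilon^2}{6},\qquad \kappa=\frac{\omega_4\epsilon^4}{24D},\qquad \mathbf k=\mathbf k_p+(\epsilon x,\ \ell\epsilon^2y), \tag{2}
$$

where $\ell^2=k_0\omega_4/[12\omega'(k_0)]$. We take $\epsilon\to0$ at fixed $D>0$. Taylor expansion gives

$$
\frac{\omega(k)-\omega(k_p)}{\kappa}=c_1x+c_3x^3+E(q)+O(\epsilon),\qquad E(q)=D\,[(x^2-1)^2+y^2-1], \tag{3}
$$

with $|c_3|$ of order $1/\epsilon$. The function $E$ is half the energy mismatch of the pair $\pm q$, in units of $\kappa$. Its minima $(\pm1,0)$ describe a signal and an idler with equal group velocities.

The Wigner method needs a momentum cutoff. We keep the modes in a fixed rectangle $B$ centred at $q=0$, with $\{E\le0\}$ in its interior. It may contain any number of satellites, and the result will not depend on it. The grid spacings in $q$ are $h_x$ and $h_y$, and $h=h_xh_y$.

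Set $g_p=g_XX_{k_p}^4$ and $a_q=(g_p/\kappa)^{1/2}e^{i\omega_pt}\psi_{\mathbf k}$, and measure time in units of $1/\kappa$. Then

$$
i\,da_q=\Big\{[c_1x+c_3x^3+E(q)-\Delta-i]a_q+\sum_{q_1-q_2+q_3=q}a_{q_1}a^*_{q_2}a_{q_3}+f\delta_{q,0}+O(\epsilon)\Big\}dt+\sqrt{2\nu h}\,dW_q. \tag{4}
$$

Here $f=F_p(g_p/\kappa^3)^{1/2}$, and $O(\epsilon)$ denotes a polynomial in the amplitudes with coefficients of that order. The noise strength $\nu=g_p\ell\epsilon^3/(8\pi^2\kappa)$ is an independent parameter, set by $g_X$. The detuning is $\Delta=[\omega_p-\omega(k_p)]/\kappa$, into which we absorb the $O(\nu)$ shift due to Wigner ordering.

We assume throughout that

$$
\Delta\le1,\qquad K\equiv D+\Delta>\sqrt3 .
$$

The first condition covers the optical limiter regime except for $1<\Delta\le\sqrt3$. The second says that an OPO window exists.

### B. Single mode description and the linear estimate

The pump-only density $p_0$ is the increasing function of $f$ defined by

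$$
f^2=p_0[(p_0-\Delta)^2+1].
$$

A pair $\pm q$ grows at the rate $-1+\mathrm{Re}\sqrt{p_0^2-(E(q)-\Delta+2p_0)^2}$ [4,7]. The pump-only state is therefore unstable when

$$
p_0^2>1+\max(0,2p_0-K)^2, \tag{5}
$$

which defines an interval $f_{\rm on}<f<f_{\rm off}$. The estimate of Ref. [7] places the signal and idler on the level

$$
E(q)=\max(\Delta-2p_0,\,-D). \tag{6}
$$

### C. The selected signal

For $\tau\ge0$ define

$$
p=\sqrt{1+\tau^2},\qquad M=\min\Big\{\tau,\ \frac{K+\tau-2p}{3}\Big\},\qquad N=p+M, \tag{7}
$$

$$
f^2=p[(p-\Delta)^2+1]+2M[(p-\Delta)(2p-\tau)+1]+M^2(5p-4\tau). \tag{8}
$$

These will be the pump density $p$, the total signal and idler density $M$, and the total density $N$.

**Theorem.** *Equation (8) maps the interval of $\tau$ on which $M>0$ increasingly onto $(f_{\rm on},f_{\rm off})$.*

*Start Eq. (4) from the Wigner vacuum, and apply the drive $\mathsf f(t/T)$, where $\mathsf f\ge0$ is any continuous function with $\mathsf f(0)=0$ and $\mathsf f(1)=f$. If $f_{\rm on}<f<f_{\rm off}$, then for every continuous function $\chi$ on $B$,*

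$$
\lim_{\nu\to0}\ \lim_{T\to\infty}\ \lim_{h_y\to0}\ \lim_{h_x\to0}\ \lim_{\epsilon\to0}\ \sum_q\chi(q)\,|a_q(T)|^2=p\,\chi(0)+M\!\int\chi\,d\sigma \tag{9}
$$

*in distribution. The probability measure $\sigma$ is carried by the level*

$$
E(q)=E_s\equiv\max(\Delta-2N,\,-D). \tag{10}
$$

*(i) If $2N<K$, this level consists of the two rings $(x^2-1)^2+y^2=(K-2N)/D$, and $d\sigma\propto\delta(E-E_s)\,d^2q$.*

*(ii) If $2N\ge K$, then $\sigma$ has weight $1/2$ at each of the points $(\pm1,0)$.*

*For all other $f\geq 0$ the limit is $p_0\chi(0)$.*

Sections III and IV contain the proof.

## III. Reduction of the multimode polariton field

In this section we take the first three limits in Eq. (9), at fixed $\nu$ and $T$.

### A. Resonant interactions

Write $a_q=e^{-i(c_1x+c_3x^3)t}b_q$. This leaves the populations, the drive and the law of the noise unchanged. Each interaction term acquires a factor $e^{-ic_3\Omega t}$, where

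$$
\Omega=x_1^3-x_2^3+x_3^3-x^3=-3(x_1-x)(x_3-x)(x_1+x_3).
$$

The *resonant system* is obtained by keeping the terms with $\Omega=0$ and dropping the $O(\epsilon)$ terms.

Group the modes into rows $b_x(Y)=\sum_yb_{(x,y)}e^{iyY}$. Inclusion-exclusion over the three factors of $\Omega$ gives the resonant nonlinearity in row $x$ as

$$
\Pi\big[(2\hat N-\Lambda_x)\,b_x+\hat\Sigma\,b_{-x}^*\big],\qquad \hat N=\sum_x|b_x|^2,\qquad \hat\Sigma=\sum_xb_xb_{-x}. \tag{11}
$$

Here $\Pi$ projects onto the retained values of $y$, $\Lambda_x=|b_x|^2+2|b_{-x}|^2$ for $x\ne0$, and $\Lambda_0=2|b_0|^2$. Both the full and the resonant nonlinearities conserve $\|b\|^2=\sum_q|b_q|^2$, so solutions exist for all times.

Give the two systems the same initial data and Wiener processes. Their difference then obeys an ordinary integral equation, locally Lipschitz uniformly in $\epsilon$. Apart from $O(\epsilon)$ terms, its source is a finite sum of integrals

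$$
\int_0^te^{-ic_3\Omega s}\,b_{q_1}b^*_{q_2}b_{q_3}\,ds,\qquad \Omega\ne0,
$$

evaluated on the resonant solution. That solution is continuous, so these integrals vanish uniformly on $[0,T]$ as $\epsilon\to0$, by the Riemann-Lebesgue lemma. Gronwall's inequality shows that the difference tends to zero almost surely.

### B. Large system

Consider the closed equations

$$
\begin{aligned}
\dot n_q&=2\nu-2n_q+2\,\mathrm{Im}(\Sigma m_q^*),\\
i\dot m_q&=2(\alpha_q-i)m_q+2\Sigma n_q,\\
i\dot P&=(2M-\Delta-i)P+\Sigma P^*+f,
\end{aligned} \tag{12}
$$

where, with all integrals taken over $q\in B$,

$$
p=|P|^2,\quad M=\!\int\! n_q,\quad m=\!\int\! m_q,\quad N=p+M,\quad \Sigma=P^2+m,\quad \alpha_q=E(q)-\Delta+2N.
$$

The vacuum is $P=0$, $n_q=\nu$, $m_q=0$. The equations preserve $|m_q|\le n_q$, so $|\Sigma|\le N$. They also imply

$$
\dot N=-2N+2\nu|B|+2\,\mathrm{Im}(fP^*). \tag{13}
$$

All variables are therefore bounded on $[0,T]$.

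**Lemma 1.** *As $h_x\to0$ and then $h_y\to0$, the sum $\sum_q\chi(q)|b_q(T)|^2$ for the resonant system converges in probability to $p\chi(0)+\int\chi\,n_q$, evaluated on the solution of Eqs. (12) at time $T$.*

*Proof.* Fix $h_y$. Constants $C$ may depend on it, but not on $h_x$. Solve Eqs. (12) with the integrals replaced by $h\sum_q$, and use that solution to define a Gaussian process

$$
i\,d\zeta_q=[(\alpha_q-i)\zeta_q+\Sigma\zeta^*_{-q}]\,dt+\sqrt{2\nu h}\,dW_q,\qquad \zeta_q(0)=b_q(0).
$$

By Itô's formula its only nonzero second moments are $\langle|\zeta_q|^2\rangle=hn_q$ and $\langle\zeta_q\zeta_{-q}\rangle=hm_q$.

Insert $\tilde b_q=P\delta_{q,0}+\zeta_q$ into Eq. (11). For every $Y$, the means of $\hat N$ and $\hat\Sigma$ are $N$ and $\Sigma$. There are $O(1/h_x)$ rows $\zeta_x$. Each has variance $O(h_x)$, and rows with different $|x|$ are independent. Hence $\hat N-N$ and $\hat\Sigma-\Sigma$ have root mean square $O(h_x^{1/2})$.

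The same bound holds for $\Lambda_0\tilde b_0-2pP$. The terms $\Lambda_x\zeta_x$ with $x\ne0$ have total mean square norm $O(h_x^2)$. Thus $\tilde b$ solves the resonant system up to a drift $r$ with

$$
\Big\langle\int_0^T\|r\|\,dt\Big\rangle\le Ch_x^{1/2}.
$$

Each row has a fixed number of components, so all norms on a row are equivalent. By the Cauchy-Schwarz inequality, the map (11) has Lipschitz constant at most $C(\|b\|^2+\|\tilde b\|^2)$ between $b$ and $\tilde b$. Until $\|b-\tilde b\|$ first reaches one, Gronwall's inequality gives

$$
\|b-\tilde b\|\le\exp\Big[C\!\int_0^T(1+\|\tilde b\|^2)\,dt\Big]\int_0^T\|r\|\,dt .
$$

The exponent has bounded mean, so the right side tends to zero in probability.

Finally, $\sum_q\chi|\tilde b_q|^2$ has mean $p\chi(0)+h\sum_q\chi n_q$ and variance $O(h_x)$. The discretised Eqs. (12) converge in the two successive limits, by convergence of Riemann sums and Gronwall's inequality. ∎

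## IV. Steady states and stability analysis

### A. Momentum distribution at weak noise

By a steady state we mean a stationary solution of Eqs. (12) that is continuous in $q$ and has $n_q>0$. Writing $\Sigma=\rho e^{i\varphi}$, the first two equations give

$$
m_q=-\frac{\Sigma n_q}{\alpha_q-i},\qquad n_q=\frac{\nu(1+\alpha_q^2)}{G_q},\qquad G_q\equiv1+\alpha_q^2-\rho^2>0. \tag{14}
$$

Take steady states with $\nu\to0$ and convergent $f$. Equation (13) bounds $N$. Along a subsequence, $P$, $M$, $m$ and the measure $n_q\,d^2q$ therefore converge. Since $\int G_qn_q=O(\nu)$, the limit measure is carried by the zeros of the limit function $G_q\ge0$.

Call the limit *critical* if $G_q$ has a zero, as it must if $M>0$. Then $N\ge\rho\ge1$, so $\alpha_q>0$ at $q=0$. The minimum of $|\alpha_q|$ is therefore

$$
\alpha_*=\max(0,2N-K),
$$

and it is attained exactly on the level (10). Consequently $\rho^2=1+\alpha_*^2$ and $m=-\Sigma M/(\alpha_*-i)$. With $\tau=\alpha_*+M$, the relation $P^2=\Sigma-m$ becomes

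$$
P^2=\Sigma\,\frac{\tau-i}{\alpha_*-i},\qquad m=-\frac{P^2M}{\tau-i}. \tag{15}
$$

Thus $p^2=1+\tau^2$ and $\tau=\max(M,\,2p+3M-K)$, which is Eq. (7). The pump equation gives

$$
f^2=p\,[(p+2M-\Delta-M\tau/p)^2+(1+M/p)^2],
$$

which expands to Eq. (8).

Because $n_q$ depends on $q$ only through $E$, the coarea formula identifies the limit measure as $M\sigma$. When $E_s=-D$, the symmetry $q\to-q$ gives the equal weights.

It remains to show that $f$ determines $\tau$. Put $u=p-\tau$, $\xi=N-\Delta$ and $c=2M-\Delta$, and define

$$
\begin{aligned}
R&=3\tau\xi^2+4(u^2+u\tau+\tau^2)\xi+2p-\tau-6Mu(\xi+M-u),\\
R_0&=4p(1+pc)+2N+Mc^2,\\
Q&=\xi^2+2p\xi+1+2M(\xi+5p-\tau).
\end{aligned} \tag{16}
$$

**Lemma 2.** *If $0\le M\le\tau$ and $\Delta\le1$, then $R_0$, $R$ and $Q$ are positive, and $16MR<Q^2+8Q$.*

*Proof.* We have $\xi\ge M$, so $Q>0$. Also

$$
6Mu(\xi+M)\le12\tau u\xi\le4(u^2+u\tau+\tau^2)\xi,
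$$

so $R\ge2p-\tau>0$.

The quantity $R_0$ is defined and used only on the ring branch $\tau=M$. There, if $c<0$, we have $p|c|\le(1+M)(1-2M)\le1$. Hence $1+pc\ge0$ and $R_0>0$.

From $u(p+\tau)=1$ we get $Mu^2\le\tau u\le1/2$, so

$$
R\le3p\xi^2+4p^2\xi+2p+3.
$$

Since $Q\ge(\xi^2+2p\xi+1)+M(2\xi+8p)$, the inequality of arithmetic and geometric means gives

$$
Q^2\ge4M(\xi^2+2p\xi+1)(2\xi+8p)\ge16M(3p\xi^2+4p^2\xi+2p).
$$

Adding $8Q>48M$ completes the proof. ∎

Differentiating Eq. (8) on the two branches of Eq. (7) gives

$$
\frac{df^2}{d\tau}=\frac{R_0}{p}\quad(2N<K),\qquad \frac{df^2}{d\tau}=\frac{R}{3p}\quad(2N>K). \tag{17}
$$

So $f$ increases strictly with $\tau$. The function $M(\tau)$ is concave. It is positive exactly when $p_0=\sqrt{1+\tau^2}$ satisfies Eq. (5), and it vanishes at both ends of that interval. This proves the first sentence of the theorem.

A limit with $M=0$ is a pump-only state with $G_q\ge0$, which requires $f\notin(f_{\rm on},f_{\rm off})$. A limit with $M>0$ requires $f\in(f_{\rm on},f_{\rm off})$. The weak-noise limit is therefore unique, and is the one stated in the theorem.

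### B. Linear response of a single level

Suppose first that $\nu=0$ and that all scattered polaritons lie on the fixed level $E_s$. Then Eqs. (12) close on $(P,M,m)$. We linearise this five-dimensional system about the state (15), with $M>0$.

The quantity $M^2-|m|^2$ decays at rate 4, which gives one eigenvalue. On the surface where it vanishes, put $m=A^2$ and $M=|A|^2$. Then

$$
\begin{aligned}
i\dot A&=(E_s-\Delta-i+2|P|^2+3|A|^2)A+P^2A^*,\\
i\dot P&=(-\Delta-i+|P|^2+2|A|^2)P+A^2P^*+f.
\end{aligned}
$$

Rotate the common phase, including that of $f$, so that $A=\sqrt M$. By Eq. (15), $P=P_1+iP_2$ then satisfies $P^2=i-\tau$, so $2P_1^2=u$, $2P_2^2=p+\tau$ and $2P_1P_2=1$.

In the real and imaginary parts of $\delta A$ and $\delta P$, the linear response matrix is $JH-1$. Here $J$ represents multiplication by $-i$, and

$$
H=\begin{pmatrix}H_s&H_c\\H_c&H_p\end{pmatrix},\qquad H_s=\begin{pmatrix}6M&1\\1&2\tau\end{pmatrix},
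$$
$$
H_p=\begin{pmatrix}\xi+u+2M&1\\1&\xi+p+\tau\end{pmatrix},\qquad H_c=2\sqrt M\begin{pmatrix}3P_1&P_2\\P_2&P_1\end{pmatrix}.
$$

Its eigenvalues obey

$$
(\lambda+1)^4+(\det H_s+\det H_p+2\det H_c)(\lambda+1)^2+\det H=0.
$$

Expanding the determinants, with $\mu=\lambda(\lambda+2)$, gives

$$
\mu^2+Q\mu+4MR=0. \tag{18}
$$

If $\mathrm{Re}\,\lambda\ge0$, then $(\mathrm{Im}\,\mu)^2\ge-4\,\mathrm{Re}\,\mu$. Real roots of Eq. (18) are negative and violate this. For complex roots it would require $16MR\ge Q^2+8Q$, contrary to Lemma 2. All five eigenvalues therefore have negative real part.

### C. Linear response of the full distribution

The full distribution can also drift from one level to another. This motion becomes arbitrarily slow as $\nu\to0$ and needs a separate argument.

**Lemma 3.** *For each $f_{\max}$ there is $\nu_0>0$ with the following property. If $0<\nu<\nu_0$ and $0\le f\le f_{\max}$, the linearisation of Eqs. (12) about any steady state has its spectrum in $\mathrm{Re}\,\lambda<0$.*

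*Proof.* We work with continuous functions on $B$. At fixed $(P,M,m)$, the linearisation acts at each $q$ as a $3\times3$ matrix $L_q$ with eigenvalues $-2$ and $-2\pm2\sqrt{1-G_q}$. These have negative real part. The remaining terms have finite rank, so any spectral point with $\mathrm{Re}\,\lambda\ge0$ is an eigenvalue.

Its eigenvector has a nonzero collective part $(\delta P,\delta P^*,\delta M,\delta m,\delta m^*)$, which we normalise to one. The eigenvalues are uniformly bounded, because the operator is uniformly bounded in the $L^1$ norm.

Suppose that such eigenvalues exist along a sequence $\nu\to0$. Pass to a subsequence on which $f$, $\lambda$, the steady states and the collective parts converge.

*Fast perturbations.* Suppose that the limit of $\lambda$ is nonzero, or that the limit state is not critical. Then $(\lambda-L_q)^{-1}$ converges uniformly on $B$. It acts on sources that are linear in $n_q$, $m_q$ and $m_q^*$.

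If the limit has $M>0$, these sources concentrate on $E_s$. The limiting collective part is then an eigenvector of the single-level system, which contradicts Sec. IV B.

If $M=0$, then $\delta M=\delta m=\delta m^*=0$. The pump equation gives $(\lambda+1)^2=p^2-(2p-\Delta)^2\le1/3$, again a contradiction.

*Slow perturbations.* It remains to treat $\lambda\to0$ with a critical limit. Write $m_q=-e^{i\varphi}(U_q+iV_q)$, and let $U$ and $V$ be the integrals of $U_q$ and $V_q$. With $\tilde\alpha_q=\alpha_q+\dot\varphi/2$, Eqs. (12) give

$$
\tfrac12\dot n_q=\nu-n_q+\rho V_q,\qquad \tfrac12\dot U_q=-U_q+\tilde\alpha_qV_q,\qquad \tfrac12\dot V_q=-V_q-\tilde\alpha_qU_q+\rho n_q .
$$

In the steady state, $V_q=\nu\rho/G_q$, $U_q=\alpha_qV_q$ and $n_q=\rho V_q+\nu$.

Keep the definition $\alpha_*=\max(0,2N-K)$ at finite $\nu$, and put

$$
z=1+\frac\lambda2,\qquad v_q=\alpha_q-\alpha_*,\qquad \eta=2\delta N+\frac\lambda2\,\delta\varphi,\qquad \Gamma=\rho\,\delta\rho-\alpha_*\eta .
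$$

The first two linearised equations are

$$
z\,\delta n_q=\rho\,\delta V_q+V_q\delta\rho,\qquad z\,\delta U_q=\alpha_q\delta V_q+V_q\eta. \tag{19}
$$

Substituting them into the third gives

$$
(z^2-1+G_q)\,\delta V_q=(1+z)V_q(\Gamma-v_q\eta)+z\nu\,\delta\rho .
$$

Hence

$$
\delta V_q=w_q(\Gamma-v_q\eta)+O(V_q),\qquad w_q=\frac{V_q}{\lambda/2+G_q/(1+z)}. \tag{20}
$$

Define

$$
\Phi=\int w_q,\qquad \bar v=\frac1\Phi\int w_qv_q,\qquad S=\int w_qv_q^2-\Phi\bar v^2 .
$$

For small $\nu$, the $w_q$ have positive real part and lie in a sector of opening less than $2\pi/3$. Thus $\int|w_q|\le2|\Phi|$. Also $G_q\ge v_q^2+2\alpha_*v_q\ge v_q^2$. These facts and the Cauchy-Schwarz inequality give

$$
|\Phi||\bar v|^2+|S|\le5\int|w_q|v_q^2\le CV,\qquad \int|v_q|V_q=O(\sqrt\nu). \tag{21}
$$

We may assume that $S$ converges. Integrating Eq. (20) against $1$ and $v_q$ gives

$$
\delta V=\Phi(\Gamma-\bar v\eta)+O(V),\qquad \int v_q\,\delta V_q=-S\eta+O(|\bar v|)+o(1). \tag{22}
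$$

Whenever $\bar v\to0$, the integrals of Eqs. (19) therefore tend to

$$
\delta M=\rho\,\delta V+V\delta\rho,\qquad \delta U=\alpha_*\delta V+2(V-S)\,\delta N. \tag{23}
$$

The pump equation at $\lambda=0$ requires $\delta(f^2)=0$, where

$$
f^2=\frac{[p(2M-\Delta)+\rho(\rho+U)]^2+(p+\rho V)^2}{p},\qquad p^2=(\rho+U)^2+V^2. \tag{24}
$$

It also excludes a pure rotation of the common phase, since $f\ne0$. We therefore reach a contradiction if $\delta\rho=\delta U=\delta V=\delta M=0$.

If the limit has $M>0$, then $V\to M/\rho$ and

$$
2|\Phi|\ge\int|w_q|\ge\frac{V^2}{C(|\lambda|+\nu)}\to\infty .
$$

Equations (21) and (22) then give $\bar v\to0$ and $\Gamma\to0$. There are three cases, according to the limit state.

**(a) Two points: $M>0$, $\alpha_*>0$.** Here $G_q\ge2\alpha_*v_q\ge0$, so $\int|w_q|v_q^2\le C\int v_qV_q\to0$ and $S\to0$. Equations (23), together with $\Gamma=0$ and the pump equation, are then the linearised single-level equations at $\lambda=0$. By Sec. IV B they have only the zero solution.

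**(b) Rings, including their collapse: $M>0$, $\alpha_*=0$.** The limit has $\rho=1$, $U=0$ and $V=M=\tau$. Hence $\delta\rho=0$, $\delta V=\delta M$ and $p\,\delta N=\delta U+N\delta M$. With $\vartheta=1-S/M$, Eqs. (23) and (24) reduce to

$$
(p-2M\vartheta)\,\delta U-2M\vartheta N\,\delta M=0,\qquad [2(1+pc)+c^2]\,\delta U+R_0\,\delta M=0.
$$

The determinant of this system is

$$
p\,[R_0+2M\vartheta(c^2-2uc-4)]=p\,[(1-\vartheta)R_0+\vartheta R]. \tag{25}
$$

By Lemma 2 it can vanish only if $\vartheta$ is real and outside $[0,1]$. We now exclude this.

Since $\int w_q(v_q-\bar v)=0$, we can write

$$
S=\int w_q(v_q-\bar v)v_q=\int w_q|v_q-\bar v|^2.
$$

Moreover, $|w_q|^2G_q/V_q\le[2+o(1)]\,\mathrm{Re}\,w_q$. The Cauchy-Schwarz inequality gives

$$
|S|^2\le[2+o(1)]\,\mathrm{Re}\,S\int\frac{V_qv_q^2}{G_q}. \tag{26}
$$

To bound the last integral, regard its factors as functions of $E$. Since $\alpha_qv_q\ge v_q^2$,

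$$
\frac{d(v_qV_q)}{dE}=V_q-\frac{2\alpha_qv_qV_q}{G_q}\le V_q-\frac{2v_q^2V_q}{G_q}.
$$

The density of states is smooth and positive on $[-D,0)$, because the only critical points of $E$ there are nondegenerate minima. Let $\mathcal D(E)$ be this density times a smooth cutoff between zero and one, equal to one for $E\le-1/2$ and zero for $E\ge-1/4$. The cutoff changes the integrals by $O(\nu)$, since $E_s=\Delta-2N\le-1$ in the limit. Integration by parts gives

$$
2\!\int\!\frac{V_qv_q^2}{G_q}\,\mathcal D\,dE\le\int\! V_q\mathcal D\,dE+\int\! v_qV_q\mathcal D'\,dE+(v_qV_q\mathcal D)\big|_{E=-D}.
$$

The first term on the right tends to $M$. The second tends to zero by Eq. (21). The third is nonpositive, because $v_q=\min(0,2N-K)$ at $E=-D$.

Equation (26) thus gives $|S|^2\le M\,\mathrm{Re}\,S$ in the limit. A real $S$ lies in $[0,M]$, so a real $\vartheta$ lies in $[0,1]$. The determinant (25) is nonzero, and the perturbation vanishes.

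**(c) Thresholds: $M=0$.** The limit has $U=V=S=0$, $\rho=p$ and $\alpha_*=\tau$. If $\Phi\to0$, Eq. (20) gives $\int|\delta V_q|\to0$, so Eqs. (23) hold with $\delta V=0$. Otherwise, along a subsequence, $\bar v\to0$ and $1/\Phi\to\varpi$ with $\mathrm{Re}\,\varpi\ge0$. Equation (22) then gives $\Gamma=\varpi\,\delta V$.

In both situations $\delta M=p\,\delta V$ and $\delta U=\tau\,\delta V$. Using $\delta p=\delta\rho+\delta U$ and Eq. (24), we find

$$
\Gamma=(p-2\tau)\,\delta p-3\tau\,\delta M,\qquad Q\,\delta p+2[\xi(2p-\tau)+1]\,\delta M=0.
$$

Eliminating $\delta p$ gives $\Gamma=-(pR/Q)\,\delta V$. Since $pR/Q>0$, we have $\delta V=0$ in the second situation as well. Then $\delta M$, $\delta U$, $\delta p$ and $\delta\rho$ all vanish, which is the final contradiction. ∎

### D. Uniqueness and the slow ramp

Take $f_{\max}=\max\mathsf f$ and fix $0<\nu<\nu_0$. By Eq. (14), a steady state is determined by the bounded quantities $(P,M,m)$.

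A limit of steady states cannot have a zero of $G_q$. Such a zero would be an interior minimum of a smooth function of two variables. Then $\int G_q^{-1}=\infty$, and Fatou's lemma would contradict the bound on $M$. The steady states with $0\le f\le f_{\max}$ therefore form a compact set.

By Lemma 3 and the implicit function theorem, each steady state continues uniquely in $f$. Their number is thus independent of $f$. At $f=0$, Eq. (13) gives $N=\nu|B|$, while Eq. (14) gives $n_q\ge\nu$, with equality only if $\rho=0$. So the vacuum is the only steady state at $f=0$, and there is exactly one for each $f$. It is exponentially stable by Lemma 3, since the linearisation is a bounded operator.

By compactness of this branch, there are $r_0,t_0>0$ with the following property. At any fixed $f$, evolution for a time between $t_0$ and $2t_0$ at least halves any distance below $r_0$ from the steady state.

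Divide $[0,T]$ into intervals of such length. On each interval, the variation of the drive adds an error that tends to zero uniformly as $T\to\infty$. The solution starts on the branch, so at time $T$ it converges to the steady state for the final $f$. Together with Secs. III and IV A, this proves the theorem. ∎

## V. Comparison with the one mode and three-mode descriptions

### A. Changing the pump properties

For $K\le2$ there are no rings. For $K>2$ they appear at the lower threshold, with $N=1$, and obey

$$
p=\tfrac12(N+N^{-1}),\qquad M=\tfrac12(N-N^{-1}),\qquad f^2=\frac{[1+p(2M-\Delta)]^2+N^2}{p}. \tag{27}
$$

They contract monotonically, and collapse at the drive $f_c$ obtained by setting $N=K/2$. The clamped quantity is the total pair amplitude, $|\Sigma|=1$, while the pump density keeps rising. The relation $p^2-M^2=1$ is the saturation law of S-theory [8,9].

Between $f_c$ and the upper threshold, the signal momentum is

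$$
k_s=k_p-\sqrt{-6\omega''(k_p)/\omega_4}
$$

to leading order in $\epsilon$. It depends on neither the pump strength nor the detuning. The latter independence was observed numerically for the linear estimate in Ref. [7].

Equations (6) and (10) show how to correct that estimate: the pump-only density $p_0$ must be replaced by the total density $N$ from Eqs. (7) and (8). The estimate is exact whenever both are at least $K/2$. This holds on a finite interval below $f_{\rm off}$, and on the whole window if $K\le2$.

For $K>2$ the two rules also agree at $f_{\rm on}$, but Eq. (17) gives

$$
\frac{dN}{dp_0}\Big|_{f_{\rm on}}=\frac{(2-\Delta)^2}{6-4\Delta}. \tag{28}
$$

For resonant pumping, the rings initially contract at two thirds of the rate predicted by linear response.

### B. Three-mode approximation

The populations (27) do not rely on the scattered field being Gaussian. Consider a steady state of the noiseless resonant system in which only the pump and one pair $\pm q$, with $x\ne0$, are occupied. The imaginary parts of the pair equations give equal populations $M/2$. Equation (11) then gives

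$$
(\alpha_q-\tfrac32M-i)\,b_q+\Sigma b^*_{-q}=0,\qquad |\Sigma|^2=1+(\alpha_q-\tfrac32M)^2.
$$

A perturbation $\pm q'$ in empty rows does not change $\hat N$ or $\hat\Sigma$ at first order. It grows at the rate

$$
-1+\mathrm{Re}\sqrt{1+(\alpha_q-\tfrac32M)^2-\alpha_{q'}^2}.
$$

If $2N<K$, then $\alpha_{q'}$ vanishes on two rings. The state is therefore unstable on every sufficiently fine grid unless

$$
E(q)=\Delta-2N+\tfrac32M. \tag{29}
$$

In this range, Eq. (29) supplies the constraint that the three-mode equations lack, as a necessary condition for stability. It forces $|\Sigma|=1$ and $m=-i\Sigma M$, and hence Eq. (27). A coherent pair that passes this test has the same populations as the rings, and lies outside them by its self-interaction shift.

## VI. Conclusions

We have derived the signal distribution of the polariton OPO from the stochastic multimode equation, for a narrow linewidth and a pump near the inflection point. Equations (7), (8) and (10) fix the momenta and populations at every pump strength, with no free parameter and no dependence on the history of a slow drive. They also show where the most unstable mode of the pump-only state gives the right answer, and how to correct it elsewhere.

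The theorem concerns the limits in the order written in Eq. (9). It does not cover modulations on lengths that diverge in scaled units as $\epsilon\to0$, or arbitrarily long times in a fixed box. It makes no claim about the phase coherence of the signal. The simulations of Ref. [7] use $k_p=1.4$, where $\epsilon$ is not small. The strong satellites and the breakup of rings into spots seen there lie outside our limit, and selection at such pump momenta remains open.
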